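\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}
\title{On the Limits of Regularized Least Squares\\ in Multivariate Convex Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In convex regression in dimension $d\geq5$, Least Squares converges at the rate $n^{-2/d}$, while the minimax rate is $n^{-4/(d+4)}$. We ask whether a roughness penalty can close this gap. For $d\geq7$, we prove that no penalty built from isotropic convex integrals of finitely many derivatives can do so, even if it is tuned by an oracle. For Sobolev penalties in $W^{m,p}$ with $mp>d$, we find the exact rate, up to logarithms, in every dimension $d\geq5$. The best of these rates is $n^{-3/(d+2)}$, which lies strictly between the two above. As an application, we show that tuning a penalty or bound on the subgradients or on the Hessian cannot improve the exponent $2/d$.
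\end{abstract}

\paragraph{keywords} Convex regression, penalized least squares, shape constraints, minimax rates, non-Donsker regime

\section{Introduction and main results}

Suppose that we observe
\[
Y_i=f^*(X_i)+\xi_i\qquad\text{for } i=1,\dots,n,
\]
where the $X_i$ follow the uniform distribution $\PP$ on $\Omega=[0,1]^d$, the $\xi_i$ are $N(0,1)$, and all these variables are independent. The unknown $f^*$ lies in the class $\F$ of convex $1$-Lipschitz functions on $\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $\|\cdot\|_n$, $\ip{\cdot}{\cdot}$ for the norm and inner product under the empirical measure $\PP_n$. The loss of an estimator $\hat f$ is $\|\hat f-f^*\|_2^2$. Throughout, $d\geq5$.

The minimax rate over $\F$ is $n^{-4/(d+4)}$ \citep{BGS15,KGGS24}. The classical analysis of \citet{BM93} gives only $n^{-2/d}$ for the Least Squares Estimator (LSE). \citet{KGGS24} proved that this slower rate is the true one up to logarithms, and \citet{Wang26} removed the logarithms. The sub-optimality is caused by bias \citep{KPR23,Wang26}, and for $d\geq7$ it occurs even at a fixed quadratic \citep{CZ26}.

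Near-minimax estimators are known, but they are of a different nature. One may fit a maximum of a limited number of affine functions \citep{BGS15,HW16}, which is a non-convex problem, or use the algorithm of \citet{KP22}, which runs in time $n^{O(d)}$. The usual remedy in practice is to keep the convex program and add a penalty or constraint on roughness \citep{MTA99,Lim14,MCIS19,CLS20,CM20,BM21}. The lower bounds above concern least squares over a fixed class, and they do not cover such procedures; see also the remarks of \citet{SB26}. To our knowledge, it has remained open whether a suitably chosen and tuned roughness penalty restores the minimax rate.

In this paper, we give a negative answer for two broad families of penalties, and we determine how much a Sobolev penalty does help. Let $\cC$ be any convex set of convex functions on $\Omega$ that contains $\{f\in\F:|f|\leq1\}$. For instance, $\cC$ may be $\F$ or the set of all convex functions. Given a regularizer $R:\cC\to[0,\infty]$, we denote by $\hat f_R$ any element of $\cC$ such that
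\begin{equation}\label{eq:est}
\|Y-\hat f_R\|_n^2+R(\hat f_R)\leq\inf_{f\in\cC}\left\{\|Y-f\|_n^2+R(f)\right\}+n^{-1}<\infty.
\end{equation}
The tolerance $n^{-1}$ only serves to avoid questions of existence. Our lower bounds hold for all admissible $R$ at once, so $R$ may be chosen using the data and even $f^*$.

We now describe the two families. Fix an integer $m\geq2$, an exponent $q\in[1,\infty]$ and $\mu\in\{\PP,\PP_n\}$. Set
\[
\Gamma(f):=\|\nabla f\|_{L^q(\mu)},
\]
where $|\nabla f(x)|$ is the smallest Euclidean norm of a subgradient at $x$.

\paragraph{Assumptions: Local regularizers} The derivatives $Jf=(\nabla^2f,\dots,\nabla^mf)$ take values in the direct sum $E$ of the spaces of symmetric tensors of orders $2,\dots,m$. An \emph{integrand} is a convex, lower semicontinuous $\rho:E\to[0,\infty]$ with $\rho(0)=0$ that is invariant under orthogonal changes of coordinates in $\R^d$. Let
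\[
I_\rho(f):=\inf\Big\{\liminf_{j\to\infty}\int_\Omega\rho(Jf_j)\,d\PP:\ f_j\text{ smooth},\ f_j\to f\text{ in }L^1\Big\}
\]
be the usual relaxation of $\int\rho(Jf)\,d\PP$. We call $R$ \emph{local of order $m$} if
\begin{equation}\label{eq:local}
R(g)\leq R(f)\quad\text{whenever}\quad\Gamma(g)\leq\Gamma(f)\ \text{ and }\ I_\rho(g)\leq I_\rho(f)\text{ for every integrand }\rho.
\end{equation}
This covers any nondecreasing combination of $\Gamma$, the seminorms $\|\nabla^kf\|_p$ with $2\leq k\leq m$, penalties such as $\int(\Delta^2f)^2$, and pointwise constraints such as $|\nabla^3f|\leq M\Delta f$.

\begin{theorem}\label{thm:local}
For every large $n$ there is $f^*\in\F$ such that, with probability at least $1-C/\log n$, all local regularizers $R$ of order $m$ satisfy
\[
\|\hat f_R-f^*\|_2^2\geq n^{-\frac{3(d-2)}{d(d-1)}}(\log n)^{-C}.
\]
For $d\geq7$, this exceeds the minimax rate by a power of $n$.
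\end{theorem}

For Sobolev penalties we obtain sharp exponents, which also cover $d=5,6$.

\paragraph{Assumptions: Sobolev regularizers} Fix $p\in[1,\infty]$ and functionals $S_2,S_m$ such that
\begin{equation}\label{eq:sob}
c\|\nabla^2f\|_1\leq S_2(f)\leq C\|f\|_{W^{2,\infty}},\qquad c\|\nabla^mf\|_p\leq S_m(f)\leq C\|f\|_{W^{m,\infty}}.
\end{equation}
The $L^1$ norm of a derivative that is a measure means its total variation. For example, $S_m$ may be the seminorm $\|\nabla^mf\|_p$ or any norm equivalent to that of $W^{m,p}$. We say that $R$ is \emph{of type $(m,p)$} if $R=\Psi(\Gamma,S_2,S_m)$ for some $\Psi$ that is nondecreasing in each argument. Define $e(m,p):=\max\{2/d,e_0\}$, where
\begin{equation}\label{eq:exp}
e_0:=\begin{cases}\dfrac{3m}{d(m+2-1/p)}&\text{if }2m\leq d,\\[3mm]
\dfrac{3}{6+(d-4)\theta},\quad\theta:=\dfrac{m-1-1/p}{m-2},&\text{if }2m>d.\end{cases}
\end{equation}
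Note that $\theta\geq1$, that $e(2,p)=2/d$, and that
\[
\frac2d\leq e(m,p)\leq\frac3{d+2}<\frac4{d+4}.
\]

\begin{theorem}\label{thm:lower}
Assume that $mp>d$ or $2m\leq d$; one of these always holds when $p\geq2$. For every large $n$ there is $f^*\in\F$ such that, with probability at least $1-C/\log n$, all regularizers $R$ of type $(m,p)$ satisfy
\[
\|\hat f_R-f^*\|_2^2\geq n^{-e(m,p)}(\log n)^{-C}.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Assume that $mp>d$, and let $\cC=\F$. There is a deterministic $M=M(n)$ such that the constraint $R(f)=\infty\cdot\one\{\|\nabla^mf\|_p>M\}$ gives
\[
\sup_{f^*\in\F}\E\|\hat f_R-f^*\|_2^2\leq Cn^{-e(m,p)}(\log n)^2.
\]
In particular, the choice $p=1$, $m>d$ attains the rate $n^{-3/(d+2)}$ up to logarithms.
\end{theorem}

\subsection{The ideas behind our results}

We first explain informally where $n^{-3/(d+2)}$ comes from. The class $\F$ contains hinges, and smoothing a hinge over a width $w$ costs $w^3$ in squared error. An estimator with squared error $w^3$ must therefore have derivatives as large as those of a hinge smoothed at width $w$. An isotropic penalty that tolerates this hinge also tolerates, on top of a strongly convex function, bumps of width $w$ and height $w^2$ placed all over the cube. Choosing their signs to match the noise lowers the empirical loss by about $w^2(nw^d)^{-1/2}$. The estimator can afford to forgo this gain only if it is at most $w^3$, that is, if $w^{d+2}\geq1/n$.

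To turn the gain into an error, we take $f^*$ to be a piecewise affine approximation of a quadratic, near which convex functions cannot fit much noise. This device is due to \citet{KRG20} for support functions and to \citet{KGGS24} for convex regression. Hinges also appear as the obstruction to recovering convex functions from grid samples in \citet{BCD26}.

Our new step is to add to $f^*$ a single steep hinge close to a face of the cube. Omitting this hinge costs little in squared error, but reproducing it forces an estimate to be rough in every sense at once. As a result, every function close to $f^*$ is beaten by another one that \emph{fits the data better and is smoother}. This statement does not mention the penalty, which is why the tuning is irrelevant.

\subsection{Discussion: what regularization cannot do}

At the minimax accuracy $\delta$, an estimator must resolve a hinge at width $\delta^{2/3}$ across it, while averaging over the larger length $\delta^{1/2}$ where $f^*$ is strongly convex. The near-minimax estimators cited above can do both because they adapt the shape of their cells to $f^*$. Our results say that isotropic roughness penalties cannot.

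Some cases remain open. For $d\in\{5,6\}$, we do not rule out general local regularizers, nor Sobolev regularizers with $mp\leq d<2m$. The best exponent over all local regularizers is only located between $3/(d+2)$ and $3(d-2)/(d(d-1))$. Our proofs do not apply to anisotropic integrands or to penalties whose weight vanishes at the boundary. We have not optimized the logarithmic factors.

\section{Application: Sub-optimality of standard regularized estimators}

\paragraph{Subgradient and Hessian penalties} The subgradient ridge estimator \citep{CLS20,CM20,BM21} solves
\[
\min_{z_i,v_i}\ \frac1n\sum_{i=1}^n(Y_i-z_i)^2+\frac\lambda n\sum_{i=1}^n|v_i|^2\quad\text{subject to}\quad z_j\geq z_i+v_i\cdot(X_j-X_i)\ \text{ for all }i,j,
\]
and returns $x\mapsto\max_i\{z_i+v_i\cdot(x-X_i)\}$. This is \eqref{eq:est} over all convex functions, with $R=\lambda\Gamma^2$, $q=2$ and $\mu=\PP_n$. The bound $\max_i|v_i|\leq L$ of \citet{MCIS19} corresponds to $q=\infty$. A penalty or upper bound on any $L^p$ norm of the Hessian is a function of $S_2$. Theorem~\ref{thm:lower} with $m=2$ shows that each of these estimators has worst-case risk at least $n^{-2/d}(\log n)^{-C}$. This holds whether the tuning parameter is fixed, cross-validated, or chosen to minimize the true loss.

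\paragraph{Smoothing splines} Take $p=2$ and $m>d/2$, as for thin plate splines or the Sobolev reproducing kernel Hilbert space of order $m$. By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the best exponent under the convexity constraint is
\[
\frac{3}{6+(d-4)(m-3/2)/(m-2)}.
\]
It exceeds $2/d$ when $m\geq4$, and it increases to $3/(d+2)$ as $m\to\infty$. Thus smoothing improves the worst-case rate polynomially, although no smoothness of $f^*$ is assumed.

\paragraph{Spline sieves} The same barrier applies to the other classical remedy, the method of sieves. Fix $m\geq3$. For $s=2^{-j}$, let $\mathcal S_s$ be the space of $C^{m-2}$ tensor product splines of degree $m-1$ in each variable with knots in $s\mathbb Z$. Let $\hat f_s$ be the LSE over $\cC\cap\mathcal S_s$, with tolerance $n^{-1}$.

\begin{corollary}\label{cor:sieve}
For every large $n$ there is $f^*\in\F$ such that, with probability at least $1-C/\log n$,
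\[
\inf_s\|\hat f_s-f^*\|_2^2\geq n^{-3/(d+2)}(\log n)^{-C}.
\]
\end{corollary}

\section{Proofs}

\paragraph{Notation} Constants $c,C>0$ depend only on $d,m,p,q$ and the constants in \eqref{eq:sob}, and $n$ is always large. ``With high probability'' means with probability at least $1-C/\log n$. We put
\[
\ell:=\log n,\qquad N:=n^{1/d},\qquad G(t):=t^2(nt^d)^{-1/2},\qquad L(f):=\|Y-f\|_n^2.
\]
A dyadic number is one of the form $2^{-j}$, and $r_0$ is the dyadic number with $\ell^2\leq nr_0^d<2^d\ell^2$. Since $d\geq5$, the function $G$ is decreasing, and $cN^{-2}/\ell\leq G(r_0)\leq N^{-2}$.

For dyadic $s$, let $\Pi_s$ be the orthogonal projection in $L^2(\PP_n)$ onto the functions that are polynomials of degree less than $m$ in each variable on each dyadic cube of side $s$. Its rank is at most $Cs^{-d}$. The standard facts (F1)--(F3) are stated in the Appendix.

\subsection{The construction and the main lemmas}

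The construction has three parameters $W,\eps,\delta$. We require, for some fixed $\gamma>0$,
\begin{equation}\label{eq:par}
n^\gamma/N\leq W\leq n^{-\gamma},\qquad W^{3/2}\leq\eps\leq1/\ell,\qquad\delta\leq b:=W^{3/2}/\ell.
\end{equation}
Let $a=1/\lceil\sqrt{\eps/b}\,\rceil$, so that $b/4\leq\eps a^2\leq b$ and $a\geq W^{3/4}/2$. Let $h(x)=\frac12\sum_j(1+x_j)^2$. Let $H$ be obtained from $h$ by replacing each summand by its linear interpolant on $a\mathbb Z$; then $\|\eps H-\eps h\|_\infty\leq Cb$. The regression function is
\begin{equation}\label{eq:truth}
f^*:=\eps H+\kappa,\qquad\kappa(x):=\tfrac12(x_1-z)_+,\qquad z:=1-W.
\end{equation}
It belongs to $\F$ and is affine on each of at most $2a^{-d}$ rectangles that partition $\Omega$. Our aim is to show that $\hat f_R$ cannot lie in
\[
\cB:=\{f\text{ convex on }\Omega:\ \|f-f^*\|_2\leq\delta\}.
\]

Next we define the competitors. Fix a smooth $\beta\not\equiv0$ supported in $(0,1)^d$ with $0\leq\beta\leq1$. For a dyadic cube $Q$, let $\beta_Q$ be its translated and dilated copy on $Q$. For dyadic $r\in[r_0,CW]$, set
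\[
\phi_r:=r^2\sum_{Q\text{ of side }r}\operatorname{sign}(\ip{\xi}{\beta_Q})\,\beta_Q,\qquad g_r:=\eps h+c_1\eps\phi_r,
\]
where $c_1=c_1(d,m)>0$ is small. Since $|\nabla^k\phi_r|\leq Cr^{2-k}$ for $0\leq k\leq m$, the function $g_r$ is convex, and
\begin{equation}\label{eq:gnorm}
\|g_r\|_{W^{k,\infty}}\leq C\eps r^{2-k}\qquad\text{for }2\leq k\leq m.
\end{equation}
In particular $g_r\in\cC$.

The following lemmas are proved in Section~\ref{sec:lemmas}. The first two compare how well $g_r$ and the elements of $\cB$ fit the noise.

\begin{lemma}\label{lem:gain}
With high probability, $\ip{\xi}{\phi_r}\geq cG(r)$ for all dyadic $r\in[r_0,CW]$, and
\[
\|\eps h-f^*\|_n^2\leq CW^3,\qquad|\ip{\zeta}{\eps h-f^*}|\leq\ell W^{3/2}n^{-1/2}
\]
for $\zeta=\xi$ and for $\zeta=(I-\Pi_s)\xi$ with any dyadic $s\geq r_0$.
\end{lemma}

\begin{lemma}\label{lem:near}
Let $V\geq0$ be a fixed function with $\|V\|_2\leq CW^{3/2}$ and $\|V\|_\infty\leq CW$. With high probability, for all $f\in\cB$ and all dyadic $s\in[r_0,2W]$,
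\begin{align}
|\ip{\xi}{f-f^*}|&\leq\ell^{d+3}\eps(\delta/b)N^{-2},\label{eq:near1}\\
|\ip{\Pi_s\xi}{f-f^*}|&\leq\ell^{d+3}\eps(\delta/b)G(s),\label{eq:near2}\\
\PP_n(V|f-f^*|)&\leq\ell^2\delta W^{3/2}.\label{eq:near3}
\end{align}
\end{lemma}

The next two lemmas show that every element of $\cB$ is rougher than the competitors.

\begin{lemma}[The hinge lemma]\label{lem:hinge}
Let $f\in\cB$.
\begin{enumerate}
\item[(a)] For $2\leq k\leq m$ and $p'\in[1,\infty]$, we have $\|\nabla^kf\|_{p'}\geq cW^{1-k+1/p'}$. Moreover, $\partial_1^mf$ does not vanish identically on $\{x_1>1-2W\}$.
\item[(b)] If $w\leq W$, $\delta\leq w^{3/2}/\ell$ and $r\geq w$, then $I_\rho(g_r)\leq I_\rho(f)$ for every integrand $\rho$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:grad}
With high probability, $\Gamma(g_r)\leq\Gamma(f)$ for all $f\in\cB$ and all dyadic $r\in[r_0,CW]$.
\end{lemma}

The last lemma controls the fine scales of a function by its Sobolev seminorm.

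\begin{lemma}\label{lem:fine}
Assume $mp>d$. With probability at least $1-C/n$, for all dyadic $s\geq r_0$ and all convex $f$,
\[
|\ip{(I-\Pi_s)\xi}{f}|\leq C\ell^2\,\|\nabla^mf\|_p\max_{t\in\{r_0,s\}}t^{m-2}G(t).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:local}}

Choose
\[
W=N^{-2/3},\qquad\eps=1/\ell,\qquad w=N^{-\frac{d-2}{d-1}}\ell^{-5},\qquad\delta=w^{3/2}/\ell.
\]
Then $r_0\leq w\leq W$, condition \eqref{eq:par} holds, and $\eps/b=N$. Let $r$ be the dyadic number in $[w,2w)$. We work on the events of Lemmas~\ref{lem:gain}, \ref{lem:near} and~\ref{lem:grad}, with $V=|\eps h-f^*|+\eps r^2$. This choice of $V$ is allowed because $w^2\leq1/N=W^{3/2}$.

Let $f\in\cB\cap\cC$ and put $f_t=(1-t)f+tg_r\in\cC$ for $t\in[0,1]$. The functionals $\Gamma$ and $I_\rho$ are convex. Hence Lemmas~\ref{lem:hinge}(b) and~\ref{lem:grad}, together with \eqref{eq:local}, give $R(f_t)\leq R(f)$ for every local $R$.

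Write $u=f-f^*$ and $v=g_r-f^*$, so that $|v|\leq V$ and $\|v\|_n^2\leq CN^{-2}$. Then
\begin{align*}
L(f_t)-L(f)&=\|(1-t)u+tv\|_n^2-\|u\|_n^2-2t\ip{\xi}{v-u}\\
&\leq2t\big(\PP_n(V|u|)+\ip{\xi}{u}-\ip{\xi}{v}\big)+Ct^2N^{-2}.
\end{align*}
By \eqref{eq:near1} and \eqref{eq:near3}, the first two terms in the parentheses sum to at most $2\ell^{d+3}\delta/N$. Our choice of $w$ gives
\[
\eps G(w)=w^{(1-d)/2}N^{1-d/2}\,\delta/N=\ell^{5(d-1)/2}\delta/N\geq\ell^{d+5}\delta/N.
\]
Since $n^{-1/2}\leq\delta$, Lemma~\ref{lem:gain} yields $\ip{\xi}{v}\geq c\ell^{d+5}\delta/N$. Taking $t=\delta N\leq1$, we obtain
\[
L(f_t)-L(f)\leq-c\ell^{d+5}\delta^2+C\delta^2<-n^{-1}.
\]
Therefore $f$ does not satisfy \eqref{eq:est}, and $\|\hat f_R-f^*\|_2^2>\delta^2=n^{-3(d-2)/(d(d-1))}\ell^{-17}$. Finally, $\frac{3(d-2)}{d(d-1)}<\frac4{d+4}$ is equivalent to $(d-4)(d-6)>0$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

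Write $e=e(m,p)$ and choose
\[
W^3=n^{-e}\ell^{-4},\qquad\delta=b\,\ell^{-6d},\qquad M_*:=W^{1-m+1/p}.
\]
We specify $\eps$ below and work on the events of the lemmas. Let $f\in\cB\cap\cC$ and $M=\|\nabla^mf\|_p\in(0,\infty]$. Lemma~\ref{lem:hinge}(a) gives $M\geq cM_*$ and $\|\nabla^2f\|_1\geq c$. We shall find a dyadic $r$ with $r_0\leq r\leq\min\{CW,n^{-1/(d+4)}\}$ such that
\begin{equation}\label{eq:three}
\eps r^{2-m}\leq CM/\ell,\qquad\eps G(r)\geq\ell W^3,\qquad|\ip{\xi}{f-f^*}|\leq C\eps G(r)/\ell.
\end{equation}

Let us check that this is enough. By \eqref{eq:sob}, \eqref{eq:gnorm} and the first inequality, $S_2(g_r)\leq S_2(f)$ and $S_m(g_r)\leq S_m(f)$. With Lemma~\ref{lem:grad}, this gives $R(g_r)\leq R(f)$ for every $R$ of type $(m,p)$. Next, $r\leq n^{-1/(d+4)}$ means that $r^4\leq G(r)$, and we have $\ell n^{-1/2}\leq W^{3/2}$. So Lemma~\ref{lem:gain} and the second inequality give
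\[
L(g_r)-L(f^*)=\|g_r-f^*\|_n^2-2\ip{\xi}{g_r-f^*}\leq CW^3+C\eps^2r^4-c\eps G(r)\leq-c\eps G(r).
\]
The third inequality gives $L(f)-L(f^*)\geq-C\eps G(r)/\ell$. Hence $L(g_r)<L(f)-n^{-1}$, and $f$ does not satisfy \eqref{eq:est}. The theorem follows, since $\delta^2=n^{-e}\ell^{-C}$.

It remains to prove \eqref{eq:three}. In both cases below we use that $e\geq2/d$, so that
\begin{equation}\label{eq:r0}
G(r_0)\geq cN^{-2}/\ell\geq c\ell^3W^3.
\end{equation}

\paragraph{The case $2m\leq d$} Take $r=r_0$ and $\eps=\ell^{-1}\min\{1,M_*r_0^{m-2}\}$. The first inequality in \eqref{eq:three} is immediate. Since $e\geq e_0$, we have $W^{m+2-1/p}\leq N^{-m}\ell^{-4}$, that is, $M_*N^{-m}\geq\ell^4W^3$. Together with \eqref{eq:r0} and $r_0\geq1/N$, this gives $\eps G(r_0)\geq c\ell^2W^3$, which proves the second inequality. It also shows that $\eps\geq N^2W^3\geq W^{3/2}$, as required in \eqref{eq:par}. The third inequality follows from \eqref{eq:near1}.

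\paragraph{The case $2m>d$ and $mp>d$} Here $m\geq3$. Take $\eps=1/\ell$, and let $r$ be the smallest dyadic number that is at least $\max\{r_0,M^{-1/(m-2)}\}$. The first inequality in \eqref{eq:three} is again immediate. Since $M_*=W^{-\theta(m-2)}$, we have $r\leq\max\{r_0,CW^\theta\}$. From $e\geq e_0$ and $\theta\geq1$ we get
\[
W^\theta\leq\min\{W,n^{-1/(d+2)}\},\qquad G(W^\theta)=W^3\cdot W^{-(6+(d-4)\theta)/2}n^{-1/2}\geq\ell^4W^3.
\]
Thus $r$ lies in the required range, and the second inequality follows using \eqref{eq:r0}.

If $r\leq\ell^{10}r_0$, then $G(r)\geq c\ell^{19-5d}N^{-2}$, and the third inequality follows from \eqref{eq:near1}. Otherwise $M\leq(r/2)^{2-m}$. Choose a dyadic $s\in[\ell^{-10}r,2\ell^{-10}r)$, so that $r_0\leq s\leq W$. Since $\Pi_sh=h$,
\begin{equation}\label{eq:split}
\ip{\xi}{f-f^*}=\ip{\Pi_s\xi}{f-f^*}+\ip{(I-\Pi_s)\xi}{f}+\ip{(I-\Pi_s)\xi}{\eps h-f^*}.
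\end{equation}
We bound the three terms in absolute value. By \eqref{eq:near2}, the first is at most $\ell^{3-5d}\eps G(s)\leq\ell^{-17}\eps G(r)$. By Lemma~\ref{lem:fine} and $m-d/2\geq1/2$, the second is at most
\[
C\ell^2(s/r)^{m-2}G(s)=C\ell^2(s/r)^{m-d/2}G(r)\leq C\ell^{-2}\eps G(r).
\]
By Lemma~\ref{lem:gain}, the third is at most $W^3\leq\eps G(r)/\ell$. This proves \eqref{eq:three}. \qed

\subsection{Proof of Corollary \ref{cor:sieve}}

Use the construction with $W^3=n^{-3/(d+2)}\ell^{-4}$, $\eps=1/\ell$ and $\delta=b\ell^{-6d}$. Fix $j$ with $2^j\geq m$. We now take $\beta$ to be a tensor product B-spline of degree $m-1$ with knots in $2^{-j}\mathbb Z$ and support in $[0,1]^d$. Its Hessian is bounded, so $g_r\in\cC$ for small $c_1$. The proof of Lemma~\ref{lem:gain} applies without change.

Let $f\in\cB\cap\mathcal S_s$. If $s\geq2W$, then $\partial_1^mf=0$ on $\{x_1>1-2W\}$, which contradicts Lemma~\ref{lem:hinge}(a). So $s<2W$. Put $r=\max\{r_0,2^js\}\leq CW$. Then $g_r\in\mathcal S_s$, $r\leq n^{-1/(d+4)}$ and $\eps G(r)\geq c\eps G(W)\geq\ell W^3$.

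The third inequality in \eqref{eq:three} also holds. For $s<r_0$ it follows from \eqref{eq:near1}. For $s\geq r_0$ it follows from \eqref{eq:split}, whose middle term now vanishes. As before, $L(g_r)<L(f)-n^{-1}$, so $f\neq\hat f_s$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Let $e=e(m,p)$ and $W=n^{-e/3}$, and fix any $f^*\in\F$. Extend $f^*$ to a convex $1$-Lipschitz function on $\R^d$. Its Hessian is a measure with mass at most $C$ on $[-1,2]^d$. Let $f_W\in\F$ be its convolution with a smooth, even probability kernel supported in the ball of radius $W$. Then
\[
\|f_W-f^*\|_\infty\leq W,\quad\|f_W-f^*\|_1\leq CW^2,\quad\|\nabla^mf_W\|_\infty\leq CW^{1-m},\quad\|\nabla^mf_W\|_1\leq CW^{2-m}.
\]
Hence $\|f_W-f^*\|_2^2\leq CW^3$ and $\|\nabla^mf_W\|_p\leq M:=CW^{1-m+1/p}$. We use this $M$ in the constraint and write $\hat f=\hat f_R$. Comparing $\hat f$ with $f_W$ in \eqref{eq:est} gives
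\begin{equation}\label{eq:basic}
\|\hat f-f^*\|_n^2\leq\|f_W-f^*\|_n^2+2\ip{\xi}{\hat f-f_W}+n^{-1}.
\end{equation}

The feasible set is invariant under adding constants, so $|\PP_n(\hat f-f^*)-\bar\xi|\leq n^{-1/2}$, where $\bar\xi$ is the mean of the errors. Thus $\|\hat f-f^*\|_\infty\leq C+|\bar\xi|$. The constant $\hat f(0)-f_W(0)$ therefore contributes at most $Cn^{-1/2}\leq CW^3$ to the expectation of \eqref{eq:basic}. It remains to bound the supremum $T$ of $|\ip{\xi}{f}|$ over feasible $f$ with $f(0)=0$.

If $e=2/d$, Lemma~\ref{lem:chain} gives $\E T\leq CN^{-2}=CW^3$. Otherwise, split $\xi=\Pi_s\xi+(I-\Pi_s)\xi$. By Lemma~\ref{lem:chain}, the first part contributes at most $CG(s)$ in expectation. We bound the second part on the event of Lemma~\ref{lem:fine}.
\begin{itemize}
\item If $2m\leq d$, take $s=1$. The two contributions are at most $Cn^{-1/2}$ and $C\ell^2MN^{-m}=C\ell^2W^3$.
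\item If $2m>d$, then $\theta<3/2$ because $e>2/d$, and so $W^\theta\geq r_0$. Take a dyadic $s\in[W^\theta,2W^\theta)$. Then $Ms^{m-2}\leq C$, and both contributions are at most $C\ell^2G(W^\theta)=C\ell^2W^3$.
\end{itemize}

Finally we pass to the population norm. Let $\eta=n^{-2/(d+4)}$. With probability at least $1-1/n$, all differences $u$ of two elements of $\F$ satisfy $\|u\|_2^2\leq C\|u\|_n^2+C\eta^2$. Indeed, if $|u(0)|>4\sqrt d$, then $|u|$ varies by a factor of at most $3$ on $\Omega$. The remaining $u$ are uniformly bounded and have, by (F1), an $\eta$-net in the supremum norm of size $\exp(Cn\eta^2)$. The claim for them follows from Bernstein's inequality and a union bound.

We have $\eta^2\leq W^3$. The exceptional events have probability at most $C/n$, and they contribute at most $C/n$ to the risk because $\|\hat f-f^*\|_\infty\leq C+|\bar\xi|$. Hence $\E\|\hat f-f^*\|_2^2\leq C\ell^2W^3$. \qed

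\subsection{Proofs of the main lemmas}\label{sec:lemmas}

Since $nr_0^d\geq\ell^2$, Bernstein's inequality shows that with probability at least $1-1/n$,
\begin{equation}\label{eq:design}
\PP_n(Q)\leq2|Q|\quad\text{and}\quad\PP_n\beta_Q^2\geq c|Q|\qquad\text{for all dyadic cubes $Q$ of side at least $r_0$}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Condition on a design satisfying \eqref{eq:design}. Then $\ip{\xi}{\phi_r}=r^2\sum_Q|\ip{\xi}{\beta_Q}|$ is a sum of independent terms. Its mean is at least $cG(r)$, and its variance is at most $r^4/n=r^dG(r)^2$. Chebyshev's inequality and a union bound over $r$ give the first claim.

Next, $|\eps h-f^*|\leq Cb+W\one\{x_1>z\}$, and $\PP_n(x_1>z)\leq2W$ with high probability. This gives the second claim. The third is then a Gaussian tail bound, since each $\zeta$ has conditional covariance at most the identity.
\end{proof}

Lemmas~\ref{lem:near} and~\ref{lem:grad} rest on the following estimate. It is a version of the local complexity bounds of \citet{KGGS24} that allows correlated noise. The dyadic decomposition in its proof is in the spirit of \citet{GS13}.

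\begin{lemma}\label{lem:box}
Fix $k$ axis-parallel rectangles in $\Omega$ with disjoint interiors. Let $\mathcal U$ be the set of functions $u$ with $\|u\|_2\leq\delta$ that are convex on each rectangle and vanish elsewhere. There is a set $Z$ of volume at most $Cn^{-2}$ such that the functions $u^\circ=u\one_{\Omega\setminus Z}$ have the following properties.
\begin{enumerate}
\item[(a)] Suppose that, given the design, $\zeta\in\R^n$ is a centered Gaussian vector whose covariance is at most the identity and has trace at most a fixed number $D$. Then
\[
\E\sup_{u\in\mathcal U}|\ip{\zeta}{u^\circ}|\leq C\ell^d\delta\,k^{2/d}(k+D)^{1/2-2/d}n^{-1/2}.
\]
\item[(b)] For fixed $V\geq0$, we have $\E\sup_{u\in\mathcal U}\PP_n(V|u^\circ|)\leq C\delta\big(\|V\|_2+\|V\|_\infty\sqrt{k\ell^d/n}\,\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the intervals $[2^{-j-1},2^{-j}]$ with $1\leq j\leq\lceil2\log_2n\rceil$, and their reflections about $1/2$. Take their $d$-fold products and map them affinely into each rectangle. This gives $k'\leq Ck\ell^d$ boxes $B$, and we let $Z$ be the uncovered part of the rectangles. The concentric doubles $2B$ stay inside their rectangles and have bounded overlap. So if $\tau_B^2$ is the average of $u^2$ over $2B$, then $\sum_B|B|\tau_B^2\leq C\delta^2$. By (F2), after $B$ is rescaled to the unit cube, $u$ is bounded by $C\tau_B$ and is $C\tau_B$-Lipschitz there.

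Let $n_B$ be the number of design points in $B$, and let $D_B\leq n_B$ be the sum of the conditional variances of the corresponding $\zeta_i$. Apply Lemma~\ref{lem:chain} on each box, and then the Cauchy--Schwarz inequality. This yields
\[
\E\sup_{u\in\mathcal U}|\ip{\zeta}{u^\circ}|\leq\frac{C\delta}{\sqrt n}\bigg(\E\sum_B\frac{n_B}{n|B|}(1+D_B)^{1-4/d}\bigg)^{1/2}.
\]
A box with $n|B|<1$ contributes at most $\E\,n_B(1+n_B)/(n|B|)\leq3$ to the sum. There are at most $n$ other boxes, and each has $\E\exp(n_B/(n|B|))\leq C$. Hence the expected maximum of $n_B/(n|B|)$ over them is at most $C\ell$. Since $\sum_BD_B\leq D$, concavity gives $\sum_B(1+D_B)^{1-4/d}\leq(k')^{4/d}(k'+D)^{1-4/d}$. This proves (a).

For (b), note that $\PP_n(V|u^\circ|)\leq C\delta\big(\sum_B\PP_n(V\one_B)^2/|B|\big)^{1/2}$ and $\E\,\PP_n(V\one_B)^2\leq|B|\int_BV^2+|B|\|V\|_\infty^2/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
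For $f\in\cB$, the difference $f-f^*$ is convex on each of the $k\leq2a^{-d}$ rectangles on which $f^*$ is affine. With probability at least $1-C/n$, no design point lies in $Z$. We have $k^{2/d}\leq C\eps/b$ and $k\leq CW^{-3d/4}$. By \eqref{eq:par}, the latter implies $k\ell^d\leq nW$, and also $k\leq Cs^{-d}$ for $s\leq2W$.

Apply Lemma~\ref{lem:box}(a) to $\zeta=\xi$ with $D=n$, and to $\zeta=\Pi_s\xi$ with $D=Cs^{-d}$. Apply Lemma~\ref{lem:box}(b) to $V$. Markov's inequality and a union bound over the $O(\ell)$ values of $s$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hinge}]
Let $w\leq W$ satisfy $\delta\leq w^{3/2}/\ell$. Fix $\psi\in C_c^\infty((0,1)^{d-1})$ with $0\leq\psi\leq1$ and $\int\psi=1/2$. For a fixed $\chi\in C_c^\infty((-1,1))$, let $\omega(x)=\chi((x_1-z)/w)\psi(x_2,\dots,x_d)$. We claim that, uniformly over $f\in\cB$ and $2\leq k\leq m$,
\begin{equation}\label{eq:moment}
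w^{k-2}\int\omega\,\nabla^kf=\frac{(-1)^k}{4}\chi^{(k-2)}(0)\,\mathbf e_1^{\otimes k}+O(1/\ell),
\end{equation}
where $\mathbf e_1$ is the first coordinate vector and derivatives are taken as distributions.

To see this, write $f=\kappa+\eps H+(f-f^*)$. The hinge $\kappa$ gives exactly the main term. For $\eps H$, integrate by parts $k-1$ times and use $|\nabla H|\leq C$; its contribution is at most $C\eps$. For $f-f^*$, integrate by parts $k$ times; its contribution is at most $w^{k-2}\delta\|\nabla^k\omega\|_2\leq C\delta w^{-3/2}$.

Part (a) follows from \eqref{eq:moment} and H\"older's inequality, by taking $w=W$ and $\chi^{(k-2)}(0)=1$.

For part (b), fix $\rho$ and consider
\[
K:=\{y\in E:\ \rho(y_2,w^{-1}y_3,\dots,w^{2-m}y_m)\leq I_\rho(f)\}.
\]
This set is closed, convex and orthogonally invariant, and it contains $0$. If $0\leq\chi\leq1$, then Jensen's inequality and $\rho(0)=0$ give $\rho(\int\omega Jf)\leq I_\rho(f)$. This holds for the smooth approximations of $f$ with their integrals on the right, and it passes to the limit by lower semicontinuity.

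Choose such $\chi$ with $\chi(0)=1/2$ and with $(\chi'(0),\dots,\chi^{(m-2)}(0))$ equal to zero or to $\pm4\eta$ times a coordinate vector, for a small fixed $\eta>0$. By \eqref{eq:moment} and invariance, $K$ has a point within distance $C/\ell$ of each of
\[
0,\qquad y(v):=(v^{\otimes2}/8,0,\dots,0),\qquad y(v)\pm\eta v^{\otimes k}\qquad(|v|=1,\ 3\leq k\leq m).
\]
Let $K_0$ be the convex hull of these points. It does not depend on $n$, $f$ or $\rho$.

We claim that $y^*=(I/(16d),0,\dots,0)$ is an interior point of $K_0$. Otherwise, some linear functional $\Lambda\neq0$ attains its maximum over $K_0$ at $y^*$. Now $y^*$ is the midpoint of $0$ and the spherical average of $y(v)$. So this maximum is $0$, and $\Lambda(y(v))=0$ for all $v$. Then $\pm\Lambda(v^{\otimes k})\leq0$ for all $v$ and $k$. The tensors $v^{\otimes k}$ span $E$, so $\Lambda=0$, a contradiction.

Comparing support functions, we see that $K$ contains a ball of fixed radius about $y^*$. Since $0\in K$ and $16d\eps\leq1$, it also contains a ball of radius $c\eps$ about $(\eps I,0,\dots,0)$. For $r\geq w$, the point $(w^{k-2}\nabla^kg_r(x))_{2\leq k\leq m}$ is within $Cc_1\eps$ of this center. If $c_1$ is small enough, then $\rho(Jg_r(x))\leq I_\rho(f)$ for every $x$. Integrating over $\Omega$ proves (b).
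\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
Write $y=y(x)=(1+x_1,\dots,1+x_d)$, so that $\nabla h=y$. Let $t=W/8$, $\Omega_0=[W/4,1]^d$ and $Tx=x-ty$. The homothety $T$ maps $\Omega_0$ into $\Omega$. For convex $f$ and $x\in\Omega_0$,
\[
|\nabla f(x)|\geq Df(x):=\frac{f(x)-f(Tx)}{t|y|}.
\]
The operator $D$ is linear, and $Dh=(1-t/2)|y|$. We have $0\leq D\kappa\leq1/2$, with $D\kappa=0$ on $\{x_1\leq z\}$ and $D\kappa\geq c$ on $U:=\Omega_0\cap\{x_1\geq1-W/2\}$. Put $A=\eps|y|+D\kappa$. With high probability, $\mu(U)\geq cW$ and $\mu(\Omega\setminus\Omega_0)\leq CW$.

Let $\omega$ be a fixed function on $\Omega_0$, extended by zero, that is bounded by $C$ and is $C$-Lipschitz on $\Omega_0\cap\{x_1\leq z\}$. We claim that, with high probability,
\begin{equation}\label{eq:weak}
\sup_{f\in\cB}\Big|\int_{\Omega_0}\omega\,(Df-A)\,d\mu\Big|\leq CW/\ell.
\end{equation}
Put $u=f-\eps h-\kappa$ and $\tilde\omega=\omega/|y|$. Then $\|u\|_2\leq Cb$ and $Df-A=Du-\eps t|y|/2$. The last term is $O(W/\ell)$, so it suffices to bound $\int\tilde\omega\,(u-u\circ T)\,d\mu$ by $CW^2/\ell$ in absolute value.

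For $\mu=\PP$, this integral equals $\int u\,\big(\tilde\omega-(1-t)^{-d}\tilde\omega\circ T^{-1}\big)d\PP$. The expression in parentheses is bounded, and it is $O(W)$ outside a set of volume $CW$. By the Cauchy--Schwarz inequality, the integral is at most $Cb\sqrt W=CW^2/\ell$.

For $\mu=\PP_n$, we must also bound the deviation of $\PP_n$ from $\PP$. Write $u=(f-f^*)+\eps(H-h)$. The second summand is a fixed function bounded by $Cb$, so it contributes at most $\ell bn^{-1/2}\leq W^2/\ell$ with high probability. Both $f-f^*$ and $\one_{\Omega_0}(f-f^*)\circ T$ belong to classes of the form $\mathcal U$ in Lemma~\ref{lem:box}, with $k\leq2a^{-d}$ and with $2\delta$ in place of $\delta$. With high probability the corresponding sets $Z$ contain no design point, and they contribute at most $C\delta/n$ under $\PP$. Outside them, apply Gaussian symmetrization and Lemma~\ref{lem:box}(a) with $\zeta_i=c\,\tilde\omega(X_i)\xi_i$ and trace bound $n$. The expected supremum of the deviation is at most $C\ell^dN^{-2}$. By \eqref{eq:par} and Markov's inequality, the supremum is at most $W^2/\ell$ with high probability. This proves \eqref{eq:weak}.

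If $q=\infty$, take $\omega=\one_U$. Then \eqref{eq:weak} gives $\Gamma(f)\geq c$, whereas $\Gamma(g_r)\leq C/\ell$. If $q<\infty$, take $\omega=qA^{q-1}$. On $\Omega_0$, convexity of $s\mapsto s_+^q$ gives
\[
|\nabla f|^q\geq A^q+\omega\,(Df-A),\qquad\text{and also}\qquad A^q\geq(\eps|y|)^q+c\one_U.
\]
Therefore $\Gamma(f)^q\geq\int_\Omega(\eps|y|)^qd\mu+cW-CW/\ell$. On the other hand, $|\nabla g_r|\leq\eps|y|+C\eps r$, and so $\Gamma(g_r)^q\leq\int_\Omega(\eps|y|)^qd\mu+CW/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fine}]
Let $\zeta=(I-\Pi_s)\xi$, and condition on a design satisfying \eqref{eq:design}. Gaussian tail bounds give the following with probability at least $1-1/n$, for all dyadic $s\geq r_0$. First, $\max_i|\zeta_i|\leq\ell$. Second, for every dyadic cube $Q$ of side $t\geq r_0$ and every polynomial $\pi$ of degree less than $m$,
\[
|\ip{\zeta}{\pi\one_Q}|\leq C\ell\,|Q|\,(nt^d)^{-1/2}\sup_Q|\pi|.
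\]
For the second bound, it suffices to treat the monomials in the rescaled coordinates of $Q$.

Let $M=\|\nabla^mf\|_p<\infty$. By (F3), for each dyadic $t$ there is a piecewise polynomial $f_t$ on the cubes $Q$ of side $t$ with $\sum_Q|Q|\sup_Q|f-f_t|\leq Ct^mM$. Since $\ip{\zeta}{f_s}=0$,
\[
\ip{\zeta}{f}=\sum_{r_0<t\leq s}\ip{\zeta}{f_{t/2}-f_t}+\ip{\zeta}{f-f_{r_0}}.
\]
The sum has $O(\ell)$ terms, and the one indexed by $t$ is at most $C\ell Mt^{m-2}G(t)$ in absolute value. By \eqref{eq:design}, the last term is at most $C\ell Mr_0^m\leq C\ell^2Mr_0^{m-2}G(r_0)$. The lemma follows because $t^{m-2}G(t)$ is monotone in $t$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Bal\'azs et~al.(2015)]{BGS15} G.~Bal\'azs, A.~Gy\"orgy and C.~Szepesv\'ari. Near-optimal max-affine estimators for convex regression. \emph{AISTATS}, 2015.
\bibitem[Bertsimas and Mundru(2021)]{BM21} D.~Bertsimas and N.~Mundru. Sparse convex regression. \emph{INFORMS J. Comput.}, 33, 2021.
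\bibitem[Birg\'e and Massart(1993)]{BM93} L.~Birg\'e and P.~Massart. Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields}, 97, 1993.
\bibitem[Bonito et~al.(2026)]{BCD26} A.~Bonito, A.~Cohen, W.~Dahmen, R.~DeVore, G.~Petrova and J.~W.~Siegel. Sampling and reconstruction of convex functions. arXiv:2606.04190, 2026.
\bibitem[Brenner and Scott(2008)]{BS08} S.~C.~Brenner and L.~R.~Scott. \emph{The Mathematical Theory of Finite Element Methods}. Springer, 3rd edition, 2008.
\bibitem[Bronshtein(1976)]{Bro76} E.~M.~Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17, 1976.
\bibitem[Chen and Mazumder(2020)]{CM20} W.~Chen and R.~Mazumder. Subgradient regularized multivariate convex regression at scale. arXiv:2005.11588, 2020.
\bibitem[Chen et~al.(2020)]{CLS20} X.~Chen, Q.~Lin and B.~Sen. On degrees of freedom of projection estimators with applications to multivariate nonparametric regression. \emph{J. Amer. Statist. Assoc.}, 115, 2020.
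\bibitem[Cheng and Zhang(2026)]{CZ26} Z.~Cheng and Z.~Zhang. On the risk of convex least squares at a fixed strongly convex function. arXiv:2612.45956, 2026.
\bibitem[Evans and Gariepy(2015)]{EG15} L.~C.~Evans and R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, revised edition, 2015.
\bibitem[Guntuboyina and Sen(2013)]{GS13} A.~Guntuboyina and B.~Sen. Covering numbers for convex functions. \emph{IEEE Trans. Inform. Theory}, 59, 2013.
\bibitem[Han and Wellner(2016)]{HW16} Q.~Han and J.~A.~Wellner. Multivariate convex regression: global risk bounds and adaptation. arXiv:1601.06844, 2016.
\bibitem[Kur and Putterman(2022)]{KP22} G.~Kur and E.~Putterman. An efficient minimax optimal estimator for multivariate convex regression. \emph{COLT}, 2022.
\bibitem[Kur et~al.(2020)]{KRG20} G.~Kur, A.~Rakhlin and A.~Guntuboyina. On suboptimality of least squares with application to estimation of convex bodies. \emph{COLT}, 2020.
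\bibitem[Kur et~al.(2023)]{KPR23} G.~Kur, E.~Putterman and A.~Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. arXiv:2305.18508, 2023.
\bibitem[Kur et~al.(2024)]{KGGS24} G.~Kur, F.~Gao, A.~Guntuboyina and B.~Sen. Convex regression in multidimensions: suboptimality of least squares estimators. \emph{Ann. Statist.}, 52:2791--2815, 2024.
\bibitem[Lim(2014)]{Lim14} E.~Lim. On convergence rates of convex regression in multiple dimensions. \emph{INFORMS J. Comput.}, 26, 2014.
\bibitem[Mammen and Thomas-Agnan(1999)]{MTA99} E.~Mammen and C.~Thomas-Agnan. Smoothing splines and shape restrictions. \emph{Scand. J. Statist.}, 26, 1999.
\bibitem[Mazumder et~al.(2019)]{MCIS19} R.~Mazumder, A.~Choudhury, G.~Iyengar and B.~Sen. A computational framework for multivariate convex regression and its variants. \emph{J. Amer. Statist. Assoc.}, 114, 2019.
\bibitem[Senapati and Blanchet(2026)]{SB26} A.~Senapati and J.~Blanchet. Convex regression at scale: geometry-preserving constraint sparsification. arXiv:2611.01744, 2026.
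\bibitem[Wang(2026)]{Wang26} X.~Wang. Risk and bias of least squares in convex and Lipschitz regression. arXiv:2612.35456, 2026.
\end{thebibliography}

\appendix
\section{Auxiliary results and basic facts}

Let $\mathcal V$ be the set of convex $1$-Lipschitz functions on $[0,1]^d$ that are bounded by $1$.
\begin{enumerate}
\item[(F1)] \citep{Bro76} For $0<\eta\leq1$, the set $\mathcal V$ has an $\eta$-net in the supremum norm of cardinality at most $\exp(C\eta^{-d/2})$.
\item[(F2)] \citep[Section 6.3]{EG15} If $u$ is convex on $(-1/2,3/2)^d$, then its supremum norm and its Lipschitz constant on $[0,1]^d$ are at most $C\int_{(-1/2,3/2)^d}|u|$.
\item[(F3)] \citep[Section 4.3]{BS08} Let $mp>d$, and let $f$ be continuous inside a cube $Q$ of side $t$. There is a polynomial $\pi$ of degree less than $m$ such that $|f-\pi|\leq Ct^{m-d/p}\|\nabla^mf\|_{L^p(Q)}$ inside $Q$. For $p=1$, the case where $\nabla^mf$ is a measure follows by mollification.
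\end{enumerate}

\begin{lemma}\label{lem:chain}
Let $x_1,\dots,x_j\in[0,1]^d$, and let $\zeta\in\R^j$ be a centered Gaussian vector whose covariance is at most the identity and has trace $D$. Then
\[
\E\sup_{v\in\mathcal V}\Big|\sum_{i=1}^j\zeta_iv(x_i)\Big|^2\leq Cj\,(1+D)^{1-4/d}.
\]
\end{lemma}

\begin{proof}
The increments of the process have standard deviation at most $\sqrt j\,\|v-v'\|_\infty$. Chain along the nets of (F1) down to a resolution $\eta\leq1$. Since $d\geq5$, the chaining sum has $L^2$ norm at most $C\sqrt j\,\eta^{1-d/4}$. The remainder is at most $\eta\sqrt j\,|\zeta|$, which has $L^2$ norm $\eta\sqrt{jD}$. Now take $\eta=(1+D)^{-2/d}$.
\end{proof}

\end{document}
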